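\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}{\hat\sigma}
\newcommand{\tu}{\tilde u}
\DeclareMathOperator{\dev}{dev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Kakutani classes of polynomial adics]{Pascal adic systems in four or more variables are not loosely Bernoulli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A20, 37A35, 37B10}
\keywords{Bratteli-Vershik system, Pascal adic, loosely Bernoulli, Kakutani equivalence}

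\begin{document}

\begin{abstract}
A basic question about an ergodic system of entropy zero is whether it is loosely Bernoulli, that is, an irrational rotation up to inducing. The Pascal adic system and its relatives defined by homogeneous polynomials in two variables are known to have this property. We show that it is lost exactly when the number of variables reaches four. With its usual ordering and its symmetric measure, the Pascal adic system in $q$ variables is loosely Bernoulli if and only if $q\le 3$. For $q\ge4$ Ratner's invariant at the scale $\log\log$ equals $(q-1)/2$, so no two of these systems are Kakutani equivalent. The same threshold governs every polynomial diagram: all orderings give loosely Bernoulli systems when $q\le3$, and for the symmetric measure almost none do when $q\ge4$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Every ergodic transformation can be realized as the successor map on the path space of an ordered Bratteli diagram \cite{V81}. Vershik proposed studying the transformations that arise in this way from the classical graded graphs, among them the ordinary and multidimensional Pascal graphs \cite{V81,V11}; see also \cite{MP}. Janvresse and de la Rue \cite{JR} proved that the ordinary Pascal adic system is loosely Bernoulli. M\'ela \cite{Mela} and Frick \cite{Frick} extended this to the systems defined by positive integer polynomials in one variable, or equivalently by homogeneous polynomials in two. Frick, Petersen, and Shields \cite{FPS17,FPS24} investigated properties that are \emph{inherent} in a diagram, holding for all its orderings. They showed that expansiveness is inherent in polynomial diagrams, whatever the number $q$ of variables.

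We show that the measurable dynamics, in contrast, change abruptly at $q=4$. Let $e(T)$ denote Ratner's invariant of Kakutani equivalence \cite{R81}, normalized so that about $(\log\ell)^{e(T)}$ small $\bar f$-balls are needed to cover most names of length $\ell$. For the Pascal adic transformation $T_q$ in $q$ variables, with the left-right ordering and the symmetric measure, we prove (Theorem \ref{thm:pascal}) that
\[
e(T_q)=\begin{cases}0,& q=2,3,\\ (q-1)/2,& q\ge4.\end{cases}
\]
The systems $T_2$ and $T_3$ are loosely Bernoulli, while $T_4,T_5,\dots$ are not and lie in distinct Kakutani classes. We also prove (Theorem \ref{thm:poly}) that a polynomial diagram is inherently loosely Bernoulli if and only if $q\le3$.

The first systems of entropy zero that are not loosely Bernoulli were constructed for that purpose \cite{Feldman,Katok,ORW}. The best known natural examples are Cartesian powers of horocycle flows \cite{R79,R81} and other unipotent flows \cite{KVW}, for which the number of $\bar f$-balls is a power of $\ell$. Examples at other scales are asked for in \cite[Problem 1]{KVW}. We know of no earlier result on the Kakutani class of a polynomial adic system in more than two variables.

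Section \ref{sec:background} recalls the $\bar f$-metric and Ratner's invariant. Section \ref{sec:systems} describes the systems and proves the two easy statements, the case $q\le3$ and the upper bound for $e(T)$. Section \ref{sec:cells} attaches a potential to a matching of two orbits and expands its change from one level to the next. This change is estimated for the Pascal ordering in Section \ref{sec:slopes} and for random orderings in Section \ref{sec:random}. The main theorems follow in Section \ref{sec:main}.

Here is the plan of the lower bound. Suppose that two long orbit segments are $\bar f$-close. We replace the matching by a nearly isometric change of time and let $D_n(t)$ be the difference between the vertices at level $n$ of the two paths matched at time $t$. For random $t$ and decreasing $n$, this is a walk in a lattice of rank $q-1$. Since matched paths begin with the same edges, the walk must reach $0$ with substantial probability. When $q\ge4$ we show that it behaves like a transient random walk, so it must have started near $0$. Thus a long name remembers its vertex approximately, even after a small proportion of its symbols has been edited.

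The difficulty is that the matching is arbitrary and may be used to steer the walk. We control this with a potential of the form $\|z\|^{-\alpha}$, as in the trace criterion of Peres, Popov, and Sousi \cite{PPS} for walks whose step laws are chosen adaptively. The matching can create drift only by changing its slope. The slopes at successive levels form a bounded martingale, so it cannot do this often.

For the Pascal system it helps to think of the two orbits as $q$-adic grids and of the matching as locally a translation. A translation adds some $k$ modulo $q$ to a uniformly distributed digit. When $k\ne0$, the resulting step of $D_n$ has covariance of trace $2$ and eigenvalues at most $4/q$. This is the trace criterion for $q\ge5$, and carries supply what is missing for $q=4$. But when the grids are aligned the walk stands still, and there is no diffusion to absorb the errors. We show that a stable nonzero stretching forces the grids out of alignment, while the remaining errors are bounded by a local time of the slope martingale (Lemma \ref{lem:localtime}).

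\section{Background}\label{sec:background}

In this section $T$ is an ergodic automorphism of a nonatomic Lebesgue probability space $(X,\mu)$. Two such systems are \emph{Kakutani equivalent} if they have isomorphic induced transformations. For a finite partition $\cP$ put $\bar f_\ell^{\cP}(x,y)=1-k/\ell$, where $k$ is the length of a longest common subsequence of the $\cP$-names of $x$ and $y$ at times $0,\dots,\ell-1$. This is a pseudometric.

The system is \emph{standard} if it is loosely Bernoulli and has entropy zero. By \cite{Feldman,Katok,ORW}, this holds if and only if it is Kakutani equivalent to an irrational rotation, and also if and only if $\bar f^{\cP}_\ell\to0$ in $\mu\times\mu$-measure for each $\cP$ in some (equivalently, every) increasing generating sequence of finite partitions.

\begin{definition}
Let $K_\ell(T,\eps,\cP)$ be the least number of open $\bar f_\ell^{\cP}$-balls of radius $\eps$ that cover a set of measure greater than $1-\eps$. Put
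\[
e(T)=\sup_{\cP,\,\eps>0}\ \liminf_{\ell\to\infty}\frac{\log K_\ell(T,\eps,\cP)}{\log\log\ell}.
\]
\end{definition}

A standard system has $e(T)=0$. The next lemma is due to Ratner \cite{R81}. It is usually stated for flows, so we include the argument for transformations.

\begin{lemma}\label{lem:ratner}
The supremum defining $e(T)$ may be restricted to an increasing generating sequence of partitions, and $e(T)$ is an invariant of Kakutani equivalence.
\end{lemma}

\begin{proof}
All inequalities below are for large $\ell$. If $\cP$ agrees with a coarsening of $\cP'$ off a set of measure less than $\eps$, the ergodic theorem gives $K_\ell(T,5\eps,\cP)\le K_\ell(T,\eps,\cP')$. This proves the first statement.

Let $\mu(A)>0$ and $\ell'=\lfloor\mu(A)\ell\rfloor$. Off a set of measure $o(1)$, $\ell$ steps of $T$ correspond to $\ell'+o(\ell)$ steps of $T_A$. Given a partition $\mathcal Q$ of $A$, add the atom $A^c$ to obtain $\cP$. Erasing that symbol from two matched names creates no new unmatched symbols, so $K_{\ell'}(T_A,3\eps/\mu(A),\mathcal Q)\le K_\ell(T,\eps,\cP)$.

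Conversely, given $\cP$ and $\eps$, choose $k$ so that the excursions from $A$ longer than $k$ fill measure less than $\eps$. Let $\mathcal Q$ record the $\cP$-name of the coming excursion when its length is at most $k$. Assigning each point to its last visit to $A$ and expanding matched symbols into excursions gives $K_\ell(T,4\eps,\cP)\le K_{\ell'}(T_A,\eps/k,\mathcal Q)$. Since $\log\log\ell'\sim\log\log\ell$, we get $e(T_A)=e(T)$.
\end{proof}

\section{Polynomial Adic Systems and Recurrence}\label{sec:systems}

Let $q\ge2$ and $d\ge1$, and let $\cV_n$ be the set of nonnegative vectors in $\Z^q$ with coordinate sum $nd$. Let $p$ be a homogeneous polynomial of degree $d$ in $q$ variables in which every monomial of degree $d$ has a positive integer coefficient.

\begin{definition}[\cite{FPS24}]
The \emph{polynomial diagram} defined by $p$ has vertex set $\cV_n$ at level $n$. For $s\in\cV_1$, the number of edges from $v$ to $v+s$ is the coefficient of the monomial with exponent vector $s$.
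\end{definition}

Label the edges leaving each vertex by a fixed alphabet $\cA$ of $b=p(1,\dots,1)$ letters, the letter $a$ leading from $v$ to $v+s(a)$. The path space is then $X=\cA^{\N}$, and $x=x_1x_2\dots$ passes through the vertices $v_n(x)=s(x_1)+\dots+s(x_n)$. Write $\dim v$ for the number of paths from the root to $v$, and $\cP_m$ for the partition according to the first $m$ letters.

An \emph{ordering} consists of a total order on the edges entering each vertex. Paths that eventually follow the same edges are compared at the last edge where they differ, and the adic map $T$ takes a path to its successor. A \emph{random ordering} has independent uniformly distributed orders at the vertices. The \emph{Pascal diagram} is defined by the sum of the $q$ variables. For it we take $\cA=\{0,\dots,q-1\}$ and let $s(a)=\mathbf e_a$ be the standard basis vectors. Its \emph{left-right ordering} orders the edges into each vertex by their letters.

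A probability measure on $X$ is \emph{invariant} if it gives equal mass to cylinders ending at the same vertex. If it is also ergodic and fully supported, the maximal and minimal paths form a null set \cite[Section 3]{FPS24}, so that $T$ is an ergodic automorphism. The \emph{symmetric measure} $\mu$ is the uniform product measure on $\cA^\N$. It is invariant, and it is ergodic by the Hewitt--Savage law.

\begin{definition}
A diagram is \emph{inherently loosely Bernoulli} if its adic map is loosely Bernoulli for every ordering and every fully supported ergodic invariant measure.
\end{definition}

For real $t$ write $x(t)=T^{\lfloor t\rfloor}x$. An \emph{$n$-block of $x$} is a maximal interval of times on which all the letters $x_k(t)$, $k>n$, are constant. On such a block $v_n(x(t))$ is a fixed vertex $v$, and the first $n$ letters run in order through the $\dim v$ paths to $v$. The block is divided into $(n-1)$-blocks, its \emph{children}, one for each edge entering $v$.

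The following proof adapts the argument of Janvresse and de la Rue \cite{JR} to arbitrary orderings.

\begin{proposition}\label{prop:recurrent}
If $q\le3$, then $T$ is standard for every ordering and every fully supported ergodic invariant measure $\nu$.
\end{proposition}

\begin{proof}
The measure $\nu$ is exchangeable and letter frequencies are $T$-invariant. By de Finetti's theorem the letters are therefore independent and identically distributed, with positive weights. Under $\nu\times\nu$, the difference $v_n(x)-v_n(y)$ is a centered random walk with bounded steps in a lattice of rank at most two. It returns to $0$ infinitely often.

Fix $m$ and $k$, and choose $k+1$ distinct words of a common length $j$ with the same vector sum. If $n\ge m$ and $v_n(x)=v_n(y)=v$, these words give $k+1$ paths from $v$ to one vertex. With conditional probability bounded below, both $x$ and $y$ continue along the smallest of them. Hence almost surely this happens for some $n$. Time $0$ then lies in $(n+j)$-blocks of $x$ and $y$ that have the same $\cP_m$-name. Its two positions differ by less than $\dim v$ and are at least $k\dim v$ from the right end. Thus $\bar f^{\cP_m}_{l}(x,y)\le1/k$ for $l=k\dim v$.

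Choose $M$ so that the set $F$ of pairs admitting such an $l\le M$ has measure greater than $1-1/k$. Follow the $T\times T$-orbit of a pair, advancing by $l$ at points of $F$ and by one step elsewhere, and concatenate the matchings. This gives $\int\bar f^{\cP_m}_\ell\,d(\nu\times\nu)\le2/k+M/\ell$ for every $\ell$.
\end{proof}

From now on the measure is $\mu$. Counting the first and last paths to each vertex gives, for $k\ge1$,
\begin{equation}\label{eq:ends}
\mu\{x:[-k,k]\text{ is not contained in one $n$-block of }x\}\le Cn^qk\,b^{-n}.
\end{equation}
Let $\bar s$ and $\Sigma$ be the mean and covariance of $s(a)$ for uniform $a$, and let $H\subset\R^q$ be the hyperplane of coordinate sum $0$. The differences $s(a)-s(a')$ generate $H\cap\Z^q$. The local limit theorem, in its moderate deviation form \cite{Richter}, gives
\begin{equation}\label{eq:max}
\max_{v\in\cV_n}\dim v\le Cb^nn^{-(q-1)/2}
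\end{equation}
and, uniformly for $z=v-n\bar s$ with $|z|\le3\sqrt n\log n$,
\begin{equation}\label{eq:llt}
\dim v=c_0\,b^nn^{-(q-1)/2}\exp\Big(-\frac{z\cdot\Sigma^{-1}z}{2n}+O\Big(\frac{\log^3n}{\sqrt n}\Big)\Big).
\end{equation}
Here $c_0>0$ and $\Sigma$ is inverted on $H$. For the Pascal diagram both statements follow from Stirling's formula.

\begin{proposition}\label{prop:upper}
For every ordering, $(X,T,\mu)$ has entropy zero and $e(T)\le(q-1)/2$.
\end{proposition}

\begin{proof}
By \eqref{eq:ends} with $n=\lceil2\log_b\ell\rceil$, off a set of measure $o(1)$ the $\cP_m$-name of length $\ell$ is determined by $x_1\dots x_n$. This leaves $O(\ell^2)$ names, so the entropy is zero.

Fix $m$ and $\eps$. Choose $B$ so that $|v_n(x)-n\bar s|\le B\sqrt n$ off a set of measure less than $\eps/2$. There are $O(n^{(q-1)/2})$ vertices in this range. By \eqref{eq:llt} we can choose $n$ of order $\log\ell$ so that all their dimensions are at least $2\ell/\eps$ and are $O_\eps(\ell)$. Discard the last $\ell$ paths to each of these vertices, and split the others into $O_\eps(1)$ groups of fewer than $\eps\ell$ consecutive paths. Each group determines a set of $\bar f^{\cP_m}_\ell$-diameter less than $\eps$. Now apply Lemma \ref{lem:ratner}.
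\end{proof}

\section{Near and Far Cells}\label{sec:cells}

In Sections \ref{sec:cells}--\ref{sec:random} we assume $q\ge4$. Put $\alpha=1/100$ and $\gamma=1/1000$, and let $0<\delta\le1/10$. We choose $\eta>0$ small in terms of $p$. Then we choose $m$ large in terms of $p,\delta,\eta$ and the ordering, and finally $\ell$ large. The positive constants $c,C$ and those in $O(\cdot)$ depend only on $p$. The symbol $o(\cdot)$ refers to $n\to\infty$ and is uniform in the paths, the matching, and $\ell$. Write
\[
\Lambda=\Lambda_n=\lceil\log^2n\rceil,\qquad\theta=\theta_n=\Lambda^2/\sqrt n .
\]

\begin{lemma}\label{lem:lipschitz}
If $\bar f^{\cP_m}_\ell(x,y)<\eta/20$, there is $\varphi:\R\to\R$ such that $\varphi(t)-t$ is $\eta$-Lipschitz and bounded by $\ell/2$, and $v_m(x(t))=v_m(y(\varphi(t)))$ on at least half of $[0,\ell)$.
\end{lemma}

\begin{proof}
Put $\eps=\eta/20$. Let $i_1<\dots<i_k$ and $j_1<\dots<j_k$ be the matched positions, with $k>(1-\eps)\ell$. Let $\beta$ be the step function equal to $j_a-i_a$ on $[i_a,i_a+1)$ and jumping only at $i_2,\dots,i_k$. It is bounded by $\eps\ell$ and has total variation at most $2\eps\ell$. By the Hardy--Littlewood maximal inequality it is $\eta$-Lipschitz on the complement of a set of measure at most $6\eps\ell/\eta=3\ell/10$. Extend this restriction to $\R$ with the same Lipschitz constant and the same bound, and add $t$.
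\end{proof}

Call a path $x$ \emph{$n$-regular} if
\[
|v_n(x)-n\bar s|\le\sqrt n\log n,\qquad\dim v_{n+\Lambda}(x)\ge n^3b^n,
\]
and $[-3b^{n+\Lambda},3b^{n+\Lambda}]$ lies in one $(n+2\Lambda)$-block of $x$. By Hoeffding's inequality and \eqref{eq:ends}, this fails with probability $O(n^{-5})$.

Let $N$ be the largest integer with $N^3b^{N+\Lambda_N}\le\ell$, and put $N'=N+2\Lambda_N$. Then $N\sim\log_b\ell$. Let $G_\ell$ be the set of $x$ for which $[-\ell,2\ell]$ lies in one $N'$-block and, for every $n\ge m$, the path $x(t)$ is $n$-regular for all $t\in[-\ell,2\ell]$ outside a set of measure $n^{-3}\ell$. By \eqref{eq:ends} and Markov's inequality, $\mu(G_\ell)\ge3/4$.

\emph{Fix $x,y\in G_\ell$ with $\bar f_\ell^{\cP_m}(x,y)<\eta/20$, and fix $\varphi$ as in Lemma \ref{lem:lipschitz}.} We now write $x_n$ and $y_n$ for the functions $x_n(t)$ and $y_n(\varphi(t))$, and we put
\[
D_n(t)=v_n(x(t))-v_n(y(\varphi(t))),\qquad h_n=s(x_n)-\bar s,\qquad\tilde h_n=s(y_n)-\bar s .
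\]
The steps of $D_n$ are $g_n=D_n-D_{n-1}=h_n-\tilde h_n$.

\begin{definition}
For $m<n\le N$, an \emph{$n$-cell} is an interval $I=\varphi^{-1}(Q_I)$, where $Q_I$ is an $(n+\Lambda)$-block of $y$. It is \emph{regular} if $I\subset[0,\ell)$ and both $x(t)$ and $y(\varphi(t))$ are $n$-regular for some $t\in I$.
\end{definition}

Cells have length at most $2b^{n+\Lambda}\le2n^{-3}\ell$. So the regular $n$-cells cover $[0,\ell)$ except for a set of measure $O(n^{-3}\ell)$. The closure of a regular cell $I$ lies in one $(n+2\Lambda)$-block of $x$. Hence $D_{n+2\Lambda}$ takes a constant value $D_I$ on $I$, and there
\begin{equation}\label{eq:lookback}
D_n=D_I-\sum_{j=1}^{2\Lambda}g_{n+j}.
\end{equation}
We call a regular cell \emph{near} if $\|D_I\|\le n^{1/2-\gamma}$ and \emph{far} otherwise. Here $\|\cdot\|$ is a Euclidean norm on $H$, depending only on $p$, which will be specified separately in Sections \ref{sec:slopes} and \ref{sec:random}.

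We next introduce coordinates on a regular cell in which the blocks are evenly spaced. Consider the $(n+2\Lambda)$-block of $x$ containing $I$. Its vertices at levels $k\in[n-\Lambda,n+2\Lambda]$ are within $O(\Lambda)$ of each other and within $2\sqrt n\log n$ of $k\bar s$. Each therefore has all $b$ incoming edges, and by \eqref{eq:llt} subblocks of the same level have equal lengths up to a factor $1+O(\theta)$.

Let $u$ be the increasing coordinate, starting from $0$, that maps each $(n-\Lambda)$-block affinely onto an interval of length $b^{-\Lambda}$. The $k$-blocks become the $b$-adic intervals of length $b^{k-n}$, and $du/dt$ is constant up to a factor $1+O(\theta)$. Define $\tu$ in the same way for $y$. On $I$ the matching takes the form $u=\zeta(\tu)$, and through it we regard blocks of $y$ as intervals of the $u$-axis. With $\psi=(\varphi^{-1})'$,
\begin{equation}\label{eq:zeta}
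\zeta'=\rho_I\,\psi\,(1+O(\theta)),\qquad\rho_I=\frac{\dim v_{n+2\Lambda}(y(\varphi(t)))}{\dim v_{n+2\Lambda}(x(t))}.
\end{equation}
On a near cell \eqref{eq:llt} gives $\rho_I=1+o(1)$, and so $|\zeta'-1|\le3\eta$.

Let $\psi_k$ be obtained by averaging $\psi$ over the $k$-blocks of $y$. By orthogonality of martingale differences,
\begin{equation}\label{eq:bessel}
\sum_{k\ge1}\ \sum_{k\text{-blocks }Q\subset[-\ell,2\ell]}\ \int_Q(\psi_{k-1}-\psi_k)^2\le\int_{-\ell}^{2\ell}(\psi-1)^2\le C\eta^2\ell .
\end{equation}
For an $n$-block $Q$ of $y$ let $\kappa(Q)=\max_Q|\psi_{n-1}-\psi_n|$, and let $\kappa_I^2$ be the mean of $\kappa(Q)^2$ over the $b^\Lambda$ such blocks in $Q_I$. Means over blocks are always unweighted. Since children have comparable lengths, \eqref{eq:bessel} gives
\begin{equation}\label{eq:cost}
\sum_{n=m+1}^N\ \sum_{\text{regular $n$-cells }I}\kappa_I^2|I|\le C\eta^2\ell .
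\end{equation}

Our potential $\Phi_n$ and the associated weight $\omega_n$ are defined for $z\in H$ by
\[
r_n(z)=(n^{2\delta}+\|z\|^2)^{1/2},\qquad\Phi_n=(n^\delta/r_n)^\alpha,\qquad\omega_n=\Phi_n/r_n^2 .
\]
We have $\Phi_{n-1}\le\Phi_n\le1=\Phi_n(0)$. The derivatives of $\Phi_n$ of order $k\le3$ are $O(\Phi_nr_n^{-k})$, and
\begin{equation}\label{eq:hessian}
\nabla^2\Phi_n(z)[g,g]=\alpha\,\omega_n(z)\Big((\alpha+2)\frac{\langle z,g\rangle^2}{r_n(z)^2}-\|g\|^2\Big).
\end{equation}
For a regular $n$-cell $I$ write $r$, $\omega$, $\nabla\Phi$, $\nabla^2\Phi$ for the values at $D_I$. Note that $|\nabla\Phi|\le Cr\omega$, $r\omega\le n^{-\delta}$, $(r\omega)^2\le\omega$, and $\Lambda^2=o(r)$. Our task is to bound the sum of the increments
\[
\Delta(I)=\int_I\big(\Phi_n(D_{n-1})-\Phi_n(D_n)\big)\,dt .
\]

\begin{lemma}\label{lem:far}
On a far $n$-cell, $\omega\le n^{-1-\gamma}$ and $\Delta(I)\le C(\kappa_I^2+n^{-1-\gamma})|I|$.
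\end{lemma}

\begin{proof}
The choice of $\alpha,\gamma,\delta$ gives $\omega\le n^{-1-1.9\gamma}$ and $r^2\omega\le n^{-\gamma}$. By permutation symmetry, the last step of a uniformly chosen path to $v\in\cV_n$ has mean $v/n$. So $s(x_n)-v_n(x(t))/n$ has integral zero over each $n$-block of $x$. The corresponding function for $y$ has integral $O(\kappa(Q)|Q|)$ over $\varphi^{-1}(Q)$, for each $n$-block $Q$ of $y$. The incomplete $n$-blocks of $x$ at the ends of $I$ have length at most $b^n\le Cn^{-3}|I|$. Hence the mean of $g_n$ on $I$ is $O(r/n+\kappa_I)$. By \eqref{eq:lookback} and Taylor's formula,
\[
\Delta(I)/|I|\le Cr\omega(r/n+\kappa_I)+C\Lambda\omega .
\]
Finally, $r\omega\kappa_I\le\omega+\kappa_I^2$.
\end{proof}

For a block $Q\subset Q_I$ of $y$, let $\sigma(Q)$ be the average of $\zeta'-1$ over $Q$ with respect to $d\tu$. For an $n$-block $Q$ let $\lambda(Q)$ be the largest value of $|\sigma(Q')-\sigma(Q)|$ over its children $Q'$, and let $\lambda_I$ be the mean of $\lambda(Q)$. Write $\E$ for the average over $I$ with respect to $du$, and put
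\[
A_I=\E\,1_{\{g_n\ne0\}},\qquad\Gamma_I=\sum_{j=1}^{2\Lambda}\big|\E\,g_n\otimes g_{n+j}\big| .
\]

\begin{lemma}\label{lem:near}
On a near $n$-cell,
\begin{gather}
r\omega\lambda_I\le C(\eta\omega+\kappa_I^2/\eta),\label{eq:drift}\\
|\E\,g_n\otimes g_{n+j}|\le C(b^{-j}+b^{-\Lambda}+\lambda_I)\qquad(1\le j\le2\Lambda),\label{eq:tail}\\
\Delta(I)/|I|\le\tfrac12\E\,\nabla^2\Phi[g_n,g_n]+C\omega\Gamma_I+Cr\omega\lambda_I+o(\omega)A_I+Cn^{-2}.\label{eq:near}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:zeta}, $\lambda_I\le C(\kappa_I+\theta)$. Since the cell is near, $r\theta=o(1)$. Together with $r\omega\kappa_I\le\eta\omega+\kappa_I^2/\eta$, this gives \eqref{eq:drift}.

With respect to $du$, the integral of $h_n$ over an $n$-block of $x$ is $0$, and that of $\tilde h_n$ over an $n$-block $Q$ of $y$ is $O(\lambda(Q))$. So for every subinterval $J$ of the cell,
\[
\Big|\int_Jg_n\,du\Big|\le C\Big(1+\sum_{Q\subset J}\lambda(Q)\Big).
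\]
The cell has $u$-length comparable to $b^\Lambda$, so $|\E\,g_n|\le C(b^{-\Lambda}+\lambda_I)$. It splits into $O(b^{\Lambda-j}+1)$ intervals on which $g_{n+j}$ is constant, and \eqref{eq:tail} follows.

By \eqref{eq:lookback} and Taylor's formula, the integrand of $\Delta(I)$ equals
\[
-\nabla\Phi\cdot g_n+\tfrac12\nabla^2\Phi[g_n,g_n]+\sum_{j=1}^{2\Lambda}\nabla^2\Phi[g_n,g_{n+j}]+O(\Lambda^2\omega/r)1_{\{g_n\ne0\}} .
\]
It is also $O(r\omega)1_{\{g_n\ne0\}}$. Thus averaging in $u$ rather than in $t$ makes an error $O(r\omega\theta A_I)=o(\omega)A_I$, and \eqref{eq:near} follows.
\end{proof}

\section{Slopes and Offsets}\label{sec:slopes}

In this section the system is the Pascal system with the left-right ordering, so $b=q$. On a regular $n$-cell,
\[
x_n\equiv\lfloor qu\rfloor,\quad x_{n+1}\equiv\lfloor u\rfloor,\quad y_n\equiv\lfloor q\tu\rfloor,\quad y_{n+1}\equiv\lfloor\tu\rfloor\pmod q .
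\]
We need a version of $\sigma$ that does not depend on the cell. For a $k$-block $Q$ of $y$ with $\varphi^{-1}(Q)=[t,t')$, put
\[
\hs(Q)=q^{-k}\sum_{i\ge1}\big(x_i(t')-x_i(t)\big)q^{i-1}-1 .
\]
The sum has finitely many nonzero terms. Since the adic order agrees with the order of base $q$ expansions, $\hs(Q)\ge-1$. If $Q$ has $q$ children, $\hs(Q)$ is exactly the mean of their values. On the closure of a regular $n$-cell we have $u=q^{-n}\sum_{i\le n+2\Lambda}x_iq^{i-1}+O(q^{-\Lambda})$, so
\begin{equation}\label{eq:hat}
\hs(Q)=\sigma(Q)+O(q^{-\Lambda})\quad\text{for blocks $Q\subset Q_I$ of level at least $n-1$.}
\end{equation}

For $0<\tau\le1$ let $\chi_\tau(s)=\sqrt{\tau^2+s^2}-s$. On $[-1,\infty)$ this function is convex, takes values in $[0,3]$, and satisfies $(2+s)|\chi_\tau'(s)|\le C$. For a regular $n$-cell put
\[
B_\tau(I)=\Big(\text{mean of $\chi_\tau(\hs(Q'))$ over the $(n-1)$-blocks $Q'\subset Q_I$}\Big)-\chi_\tau(\hs(Q_I))\ \ge0 .
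\]
The next lemma plays the role of Tanaka's formula for the local time of a martingale at $0$. What matters is that the bound is uniform in $\tau$.

\begin{lemma}[Local time]\label{lem:localtime}
For $M\ge m$ and $0<\tau\le1$, the sum of $B_\tau(I)|I|$ over all regular $n$-cells with $M<n\le2M$ is at most $C\ell\log^{10}M$.
\end{lemma}

\begin{proof}
For a block $Q$ of $y$ with $q$ children $Q'$, put
\[
J(Q)=\frac1q\sum_{Q'}\chi_\tau(\hs(Q'))-\chi_\tau(\hs(Q))\in[0,3].
\]
For other blocks put $J(Q)=0$. Let $J_k$ be the sum of $J(Q)|Q|$ over the $k$-blocks contained in $\varphi[0,\ell)$. Let $Y_k$ be the integral over $\varphi[0,\ell)$ of the function equal to $\chi_\tau(\hs(Q))$ on each $k$-block $Q$. Then $0\le Y_k\le C\ell$.

Let $m<k\le N$, and let $Q$ be a $k$-block of $y$ in a regular $k$-cell, near or far. By \eqref{eq:zeta} and \eqref{eq:hat}, each child $Q'$ satisfies
\[
\frac{2+\hs(Q')}{2+\hs(Q)}=1+O(\kappa(Q)+\theta_k).
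\]
The bound on $\chi'_\tau$ then gives $\chi_\tau(\hs(Q'))-\chi_\tau(\hs(Q))=O(\kappa(Q)+\theta_k)$. Also $|Q'|/|Q|=1/q+O(\theta_k)$. Therefore $Q$ contributes $\big(J(Q)+O(\kappa(Q)^2+\theta_k^2)\big)|Q|$ to $Y_{k-1}-Y_k$. The rest of $\varphi[0,\ell)$ has measure $O(k^{-3}\ell)$, so
\[
J_k\le Y_{k-1}-Y_k+C\theta_k^2\ell+C\sum_{\text{regular $k$-cells }I}\kappa_I^2|I| .
\]
Since $\theta_k^2=O(k^{-1}\log^8k)$, summing and using \eqref{eq:cost} gives $\sum_{M<k\le\min(3M,N)}J_k\le C\ell\log^8M$.

Now $B_\tau(I)$ is the sum, over $n\le k\le n+\Lambda$, of the mean of $J(Q)$ over the $k$-blocks in $Q_I$. So the sum in the lemma is at most $C\sum_n\sum_{k=n}^{n+\Lambda}J_k$. Each $k$ occurs $O(\log^2M)$ times. Only $O(\log^2M)$ of the values of $k$ exceed $N$, and for these we use $J_k\le C\ell$.
\end{proof}

For a near $n$-cell let $\tau$ be the least integer power of $2$ with $\tau\ge\max(|\hs(Q_I)|,n^{-3})$, and put $B_I=B_\tau(I)$. Only $O(\log M)$ values of $\tau$ occur for $M<n\le2M$. Applying the lemma with $M=m,2m,4m,\dots$ and taking $m$ large, we obtain
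\begin{equation}\label{eq:Bsum}
\sum_{n=m+1}^N\ \sum_{\text{near $n$-cells }I}n^{-\delta}B_I|I|\le\eta\ell .
\end{equation}

Let $\sigma_I$ and $\dev(I)$ be the means of $|\sigma(Q')|$ and of $|\hs(Q')-\hs(Q_I)|$ over the $(n-1)$-blocks $Q'\subset Q_I$. Call a near cell \emph{calm} if
\[
|\hs(Q_I)|\ge n^{-3}\qquad\text{and}\qquad\dev(I)\le10^{-3}|\hs(Q_I)| .
\]

\begin{lemma}\label{lem:calm}
A calm cell has $A_I\ge c$. A near cell that is not calm has $\sigma_I\le C(B_I+n^{-3})$.
\end{lemma}

\begin{proof}
Put $s_0=\hs(Q_I)$, so that $|s_0|\le4\eta$. Suppose that $I$ is calm. In the coordinate $\tu$ the $n$-blocks of $y$ are intervals $Q_i=[i,i+1)$, and the offsets $\beta_i=\zeta(i)-i$ satisfy $\beta_{i+1}-\beta_i=\sigma(Q_i)$. Divide the $q^\Lambda$ blocks into runs of $\lfloor1/|s_0|\rfloor\le n^3$ consecutive ones, ignoring a remainder.

By \eqref{eq:hat} the mean of $|\sigma(Q_i)-s_0|$ is at most $2\cdot10^{-3}|s_0|$. Hence in at least half of the runs $\sum_i|\sigma(Q_i)-s_0|\le1/100$. In such a run $\beta_i$ stays within $1/100$ of an arithmetic progression with difference $s_0$. This progression goes once around $\R/\Z$, so at least a quarter of its terms have distance at least $1/3$ from $\Z$. Throughout the corresponding blocks $u-\tu$ has distance greater than $1/4\ge1/q$ from $\Z$, and therefore $x_n\ne y_n$. Thus $A_I\ge c$.

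For the second statement, note that $|s_0|\le\tau$ and $\chi_\tau''\ge c/\tau$ on $[-2\tau,2\tau]$. By convexity,
\[
\chi_\tau(s)-\chi_\tau(s_0)-\chi_\tau'(s_0)(s-s_0)\ge c\min\big((s-s_0)^2/\tau,\ |s-s_0|\big).
\]
Averaging over $s=\hs(Q')$, whose mean is $s_0$, gives $\dev(I)\le C(\sqrt{\tau B_I}+B_I)$. If $I$ is not calm, then either $\tau\le2n^{-3}$, or $\dev(I)\ge c\tau$ and hence $\tau\le CB_I$. In both cases $\sigma_I\le\tau+\dev(I)+Cq^{-\Lambda}\le C(B_I+n^{-3})$.
\end{proof}

We now choose the norm. For $k\not\equiv0\pmod q$, the matrix
\[
M_k=\frac1q\sum_{a\in\Z/q\Z}(\mathbf e_{a+k}-\mathbf e_a)\otimes(\mathbf e_{a+k}-\mathbf e_a)
\]
is diagonalized by the characters of $\Z/q\Z$. Its eigenvalues on $H$ are $(4/q)\sin^2(\pi jk/q)$, $1\le j<q$, and its trace is $2$. For $q\ge5$ we use the usual norm. For $q=4$ we modify it by halving the squared length of the component along $(1,-1,1,-1)$. The eigenvalues then become $(\frac12,\frac12,\frac12)$ for odd $k$ and $(1,0,1)$ for $k=2$.

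Call a disagreement between two letters \emph{exceptional} if $q=4$ and they differ by $2$, and \emph{ordinary} otherwise. With respect to our norm,
\begin{equation}\label{eq:trace}
(\alpha+2)\cdot(\text{largest eigenvalue of }M_k)-\operatorname{tr}M_k\le
\begin{cases}-1/3&\text{in the ordinary case,}\\ 1/100&\text{in the exceptional case.}\end{cases}
\end{equation}
For a set $F$ of times, let $\Omega_k(F)$ be the integral of $\omega_k(D_k(t))$ over those $t\in F$ at which $x_k$ and $y_k$ have an ordinary disagreement.

\begin{proposition}\label{prop:pascalcell}
On every near $n$-cell,
\[
\Delta(I)\le\frac{\alpha}{10}\big(\Omega_{n+1}(I)-\Omega_n(I)\big)+C\big(\kappa_I^2/\eta+n^{-\delta}B_I+n^{-2}\big)|I| .
\]
\end{proposition}

\begin{proof}
We first compare $\zeta$ with translations. Take an $n$-block of $x$ or of $y$ inside the cell, and let $Q'$ range over the $(n-1)$-blocks of $y$ that meet it. On the $u$-axis their endpoints are within $\sum|\sigma(Q')|$ of an arithmetic progression with difference $1/q$. So on this block the measure of each event $\{x_n=a,\ y_n=a'\}$ is within $O(\sum|\sigma(Q')|)$ of its value on a unit interval for some translation $u=\tu+\beta$. For a translation, the joint law is invariant under adding $1$ to both letters, as one sees by shifting $u$ by $1/q$ modulo $1$.

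In particular $g_n$ has integral $O(\sum|\sigma(Q')|)$ over the block. For $j\ge1$, $h_{n+j}$ is constant on $n$-blocks of $x$ and $\tilde h_{n+j}$ is constant on $n$-blocks of $y$. Hence $|\E\,g_n\otimes g_{n+j}|\le C(\sigma_I+q^{-\Lambda})$. Combining this with \eqref{eq:tail} and $\sum_j\min(\sigma_I,q^{-j})\le C\sqrt{\sigma_I}$, we get
\begin{equation}\label{eq:Gamma}
\Gamma_I\le C\min\big(\Lambda\sigma_I,\ \sqrt{\sigma_I}+\Lambda\lambda_I\big)+Cn^{-2}.
\end{equation}

Let $A^\circ$ and $A^*$ be the probabilities, with respect to $\E$, of an ordinary and an exceptional disagreement at level $n$, so that $A_I=A^\circ+A^*$. By the comparison with translations, $\E\,g_n\otimes g_n$ is within $O(\sigma_I)$ of the combination of the $M_k$ weighted by the law of $x_n-y_n$. So \eqref{eq:hessian} and \eqref{eq:trace} give
\begin{equation}\label{eq:second}
\E\,\nabla^2\Phi[g_n,g_n]\le\alpha\omega\big(-A^\circ/3+A^*/100\big)+C\omega\sigma_I .
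\end{equation}

Let $A^+$ be the probability of an ordinary disagreement at level $n+1$. We claim that $A^*\le6A^+$. Suppose that $q=4$ and $x_n-y_n\equiv2$ somewhere in an $(n+1)$-block of $y$. At that point $u-\tu\in i+(\frac14,\frac34)$ for an integer $i$. Since $|\zeta'-1|\le3\eta$, we have $u-\tu\in i+(\frac15,\frac45)$ on the entire block. Then $\lfloor u\rfloor-\lfloor\tu\rfloor$ equals $i$ where the fractional part of $\tu$ is below $\frac15$, and equals $i+1$ where it is above $\frac45$. One of these integers is odd. So $x_{n+1}-y_{n+1}$ is odd on at least a sixth of the block, which proves the claim.

It follows that
\[
-A^\circ/3+A^*/100\le-A_I/100-A^\circ/4+A^+/8 .
\]
Also $\Omega_n(I)=(1+o(1))\omega A^\circ|I|$ and $\Omega_{n+1}(I)=(1+o(1))\omega A^+|I|$. Inserting \eqref{eq:second} into \eqref{eq:near} therefore yields
\[
\Delta(I)\le\frac{\alpha}{10}\big(\Omega_{n+1}(I)-\Omega_n(I)\big)+\big(-c\,\omega A_I+CR+Cn^{-2}\big)|I|,
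\]
where $R=\omega\sigma_I+\omega\Gamma_I+r\omega\lambda_I$.

If $I$ is not calm, use $\lambda_I\le C\sigma_I$, $\Lambda\le r$, the first bound in \eqref{eq:Gamma}, and Lemma \ref{lem:calm}. They give
\[
R\le Cr\omega\sigma_I+Cn^{-2}\le C(n^{-\delta}B_I+n^{-2}).
\]
If $I$ is calm, use $\sigma_I\le3\eta$, the second bound in \eqref{eq:Gamma}, and \eqref{eq:drift}. They give
\[
R\le C(\sqrt\eta\,\omega+\kappa_I^2/\eta+n^{-2}).
\]
In this case $A_I\ge c$, so for small $\eta$ the term in $\sqrt\eta\,\omega$ is absorbed by $-c\,\omega A_I$.
\end{proof}

\section{Random Orderings}\label{sec:random}

We return to an arbitrary polynomial in $q\ge4$ variables and use the norm $\|z\|^2=z\cdot\Sigma^{-1}z$. For a random ordering, blocks with distant vertices turn out to be nearly uncorrelated however they are aligned.

Put $L=L_n=\lfloor(\delta/2)\log_bn\rfloor$. Let $v\in\cV_{n+L}$ have all coordinates at least $d(L+1)$. Read the first $L+1$ base $b$ digits of $u\in[0,1)$ as the ranks of the successive edges of a path leading from $v$ toward the root. For $n\le k\le n+L$, let $F_{v,k}(u)=s(a)-\bar s$, where $a$ is the letter of this path between levels $k-1$ and $k$. Put $F_{v,k}=0$ outside $[0,1)$.

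\begin{lemma}\label{lem:random}
Almost every ordering has the following property for all large $n$. If $v,v'$ are as above with $|v-v'|\ge\Lambda$, then for all $k,k'\in[n,n+L/2]$, $\rho\in[\frac12,2]$, and $\beta\in\R$,
\[
\Big|\int F_{v,k}(u)\otimes F_{v',k'}(\rho u+\beta)\,du\Big|\le L^{-1/10}.
\]
\end{lemma}

\begin{proof}
Fix the parameters. Condition on all the orders except those at the vertices $w\in\cV_k$ connected to $v$. Since $L=o(\Lambda)$, none of these vertices is connected to $v'$, so $F_{v',k'}$ is determined. So is the set $U_w$ of those $u$ whose path passes through $w$. By \eqref{eq:max}, applied to $n+L-k\ge L/2$ steps, $|U_w|\le CL^{-3/2}$.

The integrals over the sets $U_w$ are independent, have mean zero, and are $O(|U_w|)$. Moreover $\sum_w|U_w|^2\le CL^{-3/2}$. By Hoeffding's inequality, the norm of their sum exceeds $\frac12L^{-1/10}$ with probability at most $C\exp(-cL^{13/10})$. This decays faster than every power of $n$.

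Only $|\beta|\le3$ matters. Changing $\rho$ and $\beta$ by $1/n$ changes the integral by $O(b^L/n)$, because the functions have $O(b^L)$ jumps. So polynomially many choices of the parameters suffice, and the Borel--Cantelli lemma applies.
\end{proof}

Fix an ordering with this property. For a regular $n$-cell let $\hat\kappa_I^2$ be the average of $(\psi_{n-1}-\psi_{n+L})^2$ over $Q_I$. Expanding into martingale differences uses each term of \eqref{eq:bessel} for only $O(\log n)$ values of $n$. Hence
\begin{equation}\label{eq:cost2}
\sum_{n=m+1}^N\ \sum_{\text{regular $n$-cells }I}n^{-\delta/2}\hat\kappa_I^2|I|\le C\eta^2\ell .
\end{equation}

\begin{proposition}\label{prop:randomcell}
On every near $n$-cell with $\|D_I\|\ge n^\delta/2$,
\[
\Delta(I)\le C\big(\kappa_I^2/\eta+n^{-\delta/2}\hat\kappa_I^2+n^{-2}\big)|I| .
\]
\end{proposition}

\begin{proof}
Let $j_0=\lceil\log_b(1/\eta)\rceil$ and $k,k'\in[n,n+j_0]$. On an $(n+j_0)$-block of $x$, the letters at these levels are independent and uniform with respect to $du$. The same holds for $y$ with respect to $d\tu$. Hence both $\E\,h_k\otimes h_{k'}$ and $\E\,\tilde h_k\otimes\tilde h_{k'}$ equal $1_{\{k=k'\}}\Sigma+O(\eta)$.

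To treat the mixed terms, replace $\zeta$ on each $(n+L)$-block $Q$ of $y$ by the affine map with the same end values. By \eqref{eq:zeta}, this moves each of the $O(b^L)$ endpoints of the $(n-1)$-blocks in $Q$ by at most
\[
Cb^L\Big(\theta+\frac1{|Q|}\int_Q|\psi_{n-1}-\psi_{n+L}|\Big).
\]
It therefore changes $\tilde h_{k'}$ with probability $O(b^L(\theta+\hat\kappa_I))$. After the change, the integral of $h_k\otimes\tilde h_{k'}$ over $Q$ is $b^L$ times a sum of at most three integrals of the kind in Lemma \ref{lem:random}. That lemma applies because the vertices involved differ by $D_I+O(\Lambda)$. Since $b^L\le n^{\delta/2}$,
\[
|\E\,h_k\otimes\tilde h_{k'}|\le o(1)+Cn^{\delta/2}\hat\kappa_I .
\]

Put $R=\eta+n^{\delta/2}\hat\kappa_I$. We have shown that $\E\,g_n\otimes g_n=2\Sigma+O(R)$. Using \eqref{eq:tail} for $j>j_0$, we also have $\Gamma_I\le C(j_0R+\Lambda\lambda_I)$. In our norm $\Sigma$ is the identity on a space of dimension $q-1\ge3$. So \eqref{eq:hessian}, \eqref{eq:near}, and \eqref{eq:drift} give
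\[
\Delta(I)/|I|\le\alpha(\alpha-1)\omega+Cj_0R\,\omega+C\kappa_I^2/\eta+Cn^{-2}.
\]
Now $j_0\eta$ is small when $\eta$ is. Also, since $\omega\le n^{-2\delta}$,
\[
j_0n^{\delta/2}\hat\kappa_I\,\omega\le j_0^2n^{-\delta/2}\omega+n^{-\delta/2}\hat\kappa_I^2 .
\]
The negative term thus absorbs all the other multiples of $\omega$.
\end{proof}

\section{Kakutani Classes of Polynomial Adic Systems}\label{sec:main}

It remains to add up the increments of the potential and then to count vertices.

\begin{proposition}\label{prop:lower}
Let $q\ge4$. For the Pascal diagram with the left-right ordering, and for any polynomial diagram with almost every ordering, the system $(X,T,\mu)$ has $e(T)\ge(q-1)/2$.
\end{proposition}

\begin{proof}
Let $\delta$ be one of the numbers $1/10,1/11,\dots$. Almost every ordering satisfies Lemma \ref{lem:random} for all of them. Take $x,y,\varphi$ as in Section \ref{sec:cells}. We claim that
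\begin{equation}\label{eq:claim}
\int_0^\ell\Phi_N(D_N)\,dt\ge\ell/10 .
\end{equation}

Consider first the Pascal ordering. Outside the near $n$-cells, $\Omega_n$ has total mass $O(n^{-1-\gamma}\ell)$ in $[0,\ell)$, by Lemma \ref{lem:far}. So the terms $\Omega_{n+1}(I)-\Omega_n(I)$ of Proposition \ref{prop:pascalcell}, summed over all near cells of all levels, add up to at most
\[
\Omega_{N+1}([0,\ell))+C\ell\sum_{n>m}n^{-1-\gamma}\le\eta\ell .
\]
Times outside the regular $n$-cells contribute $O(n^{-3}\ell)$ to the increment of the potential at level $n$. Using $\Phi_{n-1}\le\Phi_n$, Lemma \ref{lem:far}, Proposition \ref{prop:pascalcell}, \eqref{eq:cost}, and \eqref{eq:Bsum}, we find
\[
\int_0^\ell\Phi_m(D_m)\,dt\le\int_0^\ell\Phi_N(D_N)\,dt+C\eta\ell .
\]
The left side is at least $\ell/2$, since $D_m=0$ on half of $[0,\ell)$. This proves \eqref{eq:claim}.

For a random ordering, let $n(t)$ be the largest $n\in(m,N]$ for which $t$ lies in a regular $n$-cell with $\|D_I\|<n^\delta/2$. Put $n(t)=m$ if there is none. The cells of different levels are nested, so each regular $n$-cell is either contained in $\{t:n(t)<n\}$ or disjoint from it. Those contained in it have $\|D_I\|\ge n^\delta/2$. Summing the increments over $n(t)<n\le N$ and using Lemma \ref{lem:far}, Proposition \ref{prop:randomcell}, \eqref{eq:cost}, and \eqref{eq:cost2}, we get
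\[
\int_0^\ell\Phi_{n(t)}(D_{n(t)}(t))\,dt\le\int_0^\ell\Phi_N(D_N)\,dt+C\eta\ell .
\]
The integrand on the left is at least $1/2$ wherever $n(t)>m$ or $D_m(t)=0$. So the left side is at least $\ell/4$, and \eqref{eq:claim} holds again.

Since $x,y\in G_\ell$, we have $D_N=v_{N'}(x)-v_{N'}(y)+O(\Lambda_N)$ throughout $[0,\ell)$. If this difference of vertices had norm greater than $N^{2\delta}$, then $\Phi_N(D_N)$ would be $O(N^{-\alpha\delta})$, contradicting \eqref{eq:claim} for large $\ell$. Thus
\[
x,y\in G_\ell,\quad\bar f^{\cP_m}_\ell(x,y)<\eta/20\quad\Longrightarrow\quad\|v_{N'}(x)-v_{N'}(y)\|\le N^{2\delta}.
\]
By \eqref{eq:max}, a ball of radius $\eta/40$ therefore meets $G_\ell$ in a set of measure $O(N^{(q-1)(2\delta-1/2)})$. Since $\mu(G_\ell)\ge3/4$, for all large $\ell$
\[
K_\ell(T,\eta/40,\cP_m)\ge c\,(\log\ell)^{(q-1)(1/2-2\delta)} .
\]
Now let $\delta\to0$.
\end{proof}

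\begin{theorem}\label{thm:pascal}
Let $T_q$ be the Pascal adic transformation in $q\ge2$ variables, with the left-right ordering and the symmetric measure. Then $T_q$ is loosely Bernoulli if and only if $q\le3$. For $q\ge4$ we have $e(T_q)=(q-1)/2$. No two of $T_3,T_4,T_5,\dots$ are Kakutani equivalent.
\end{theorem}

\begin{proof}
For $q\le3$ the system is standard by Proposition \ref{prop:recurrent}, so $e(T_q)=0$. For $q\ge4$, Propositions \ref{prop:upper} and \ref{prop:lower} give $e(T_q)=(q-1)/2$. Such a system has entropy zero and is not standard, so it is not loosely Bernoulli. The last statement follows from Lemma \ref{lem:ratner}.
\end{proof}

\begin{theorem}\label{thm:poly}
A polynomial diagram in $q\ge2$ variables is inherently loosely Bernoulli if and only if $q\le3$. If $q\ge4$, then for almost every ordering the adic map with the symmetric measure has $e(T)=(q-1)/2$ and is not loosely Bernoulli, whatever the degree and the coefficients of the polynomial.
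\end{theorem}

\begin{proof}
Apply Propositions \ref{prop:recurrent}, \ref{prop:upper}, and \ref{prop:lower} in the same way.
\end{proof}

\begin{remark}
For $q\ge4$ we have treated only the symmetric measure. For the other fully supported ergodic measures the children of a block have unequal lengths, and the comparison with translations of a uniform grid would have to be replaced. We also do not decide whether some special orderings in four or more variables give loosely Bernoulli systems, or what happens for polynomial shape diagrams with growing numbers of edges, such as the Euler diagrams in higher dimensions.
\end{remark}

\end{document}
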